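# The Fisher–KPP free boundary problem with arbitrary initial data, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Brunet and Penington solved the Fisher–KPP free boundary problem on the line for non-increasing initial data. We treat all measurable data $v:\mathbb R^d\to[0,1]$. The solution is unique, and it is non-decreasing in time after the universal and optimal time $d/2$. From then on, its entire free boundary is a $C^1$ hypersurface in space-time. For fronts that are monotone in one direction, the free boundary is a smooth graph at all positive times. It is real analytic when the limits at infinity are uniform, in particular in the original one-dimensional setting. We also decide whether the Brunet–Derrida integral equation characterizes the boundary, a question raised in the original paper.

## 1. Introduction

### 1.1 Known results

Let $v:\mathbb R\to[0,1]$ be non-increasing, with $v(-\infty)=1$ and $v(+\infty)=0$. Berestycki, Brunet and Penington [BBP] proved that
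$$
u_t=u_{xx}+u\ \ (x>\mu_t),\qquad u=1\ \ (x\le\mu_t),\qquad u_x(\mu_t,t)=0,\qquad u(\cdot,0)=v
$$
has a unique classical solution with values in $[0,1]$ and with $\mu$ continuous. They suggested that monotonicity of $v$ could be relaxed.

The best regularity result I know for this problem is $\mu\in C^\infty(0,\infty)$. It follows from the work of Chen, Chadam and Saunders [CCS], as noted by Berestycki, Penington and Tough [BPT], who determine the large-time behaviour for monotone data. A related obstacle problem in one space variable is solved for non-monotone data in [BBNP], where the free boundary is studied for monotone data.

For the parabolic obstacle problem $\Delta w-w_t=1_{\{w>0\}}$, the free boundary is smooth outside a singular set [CPS]. Engelstein, Kim and Munoz [EKM] proved that it is a $C^1$ hypersurface *under the assumption* that $w_t<0$ in $\{w>0\}$.

### 1.2 New results

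Let $d\ge1$ and let $v:\mathbb R^d\to[0,1]$ be measurable.

**Definition.** A *solution* with datum $v$ is a continuous function $u:\mathbb R^d\times(0,\infty)\to[0,1]$ such that:

1. $u$ is $C^{2,1}$ and $u_t=\Delta u+u$ in $\Omega:=\{u<1\}$;
2. at each point of $\Lambda:=\{u=1\}$, $u$ is differentiable in $x$, with $\nabla u=0$;
3. $u(\cdot,t)\to v$ in $L^1_{\rm loc}$ as $t\downarrow0$.

Nothing is assumed about the free boundary $\Gamma:=\partial\Omega\cap\{t>0\}$. Every classical solution in the sense of [BBP] is a solution. We write $\Lambda_t$ for the time slices of $\Lambda$, and $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

**Theorem 1 (well-posedness).** Every $v$ has exactly one solution. Its gradient is continuous, and $\nabla u$, $D^2u$, $u_t$ are bounded on $\{t\ge\delta\}$ for each $\delta>0$. Any two solutions satisfy
$$(u-\tilde u)_+(\cdot,t)\le e^t\,p_t*(v-\tilde v)_+ .\tag{1}$$
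If $d=1$ and $v$ has limits in $\{0,1\}$ at $\pm\infty$, then for every $t>0$ the set $\Lambda_t$ is a finite union of closed intervals (possibly points or unbounded).

**Theorem 2 (universal regularization).** Let $v$ be any datum that is not a.e. zero.

**(a)** Almost everywhere,
$$\partial_t\log u-|\nabla\log u|^2\ge-\Big(\frac d{2t}-1\Big)_+,\qquad D^2\log u\ge-\max\Big(1,\frac1{2t}\Big)I .$$
In particular, $u_t\ge0$ for $t\ge d/2$.

**(b)** For $t\ge 3d/2$ we have $u_t\ge\big(2-2(t/d-\tfrac12)^{-1/3}\big)|\nabla u|$.

**(c)** Let $G=\{x:u(x,d/2)<1\}$ and $T(x)=\inf\{t\ge d/2:u(x,t)=1\}$. Then $T$ is finite, $T\in C^1(G)$, and
$$\Gamma\cap\{t>d/2\}=\{(x,T(x)):x\in G\}.$$
Moreover, $T$ is $C^\infty$ on $\{x\in G:\nabla T(x)\ne0\}$.

**(d)** For each $t<d/2$, some solution has $u_t(0,t)<0$. For $v=1_{B_{d/3}}$ the set $\Lambda_{d/2}$ is empty, although $\Lambda_t\neq\emptyset$ for some $t\in(0,d/2)$ with $t\ge d/36-1$.

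Thus $d/2$ is exactly optimal for monotonicity of $u$, and has the optimal order for monotonicity of $\Lambda_t$. The limiting speed $2$ in (b) is attained by the wave $(1+y)e^{-y}$, where $y=(x_1-2t)_+$.

**Theorem 3 (no singularities for monotone fronts).** Write $x=(x_1,x')$.

**(a)** Suppose that for a.e. $x'$ the function $v(\cdot,x')$ is non-increasing, with limits $1$ at $-\infty$ and $0$ at $+\infty$. Then $\Omega=\{x_1>\mu(x',t)\}$ with $\mu\in C^\infty(\mathbb R^{d-1}\times(0,\infty))$, and $u|_\Omega$ is smooth up to $\Gamma$.

**(b)** If these limits are uniform in $x'$, then $\mu$ is real analytic in $(x',t)$. In particular, the boundary in [BBP] is always real analytic on $(0,\infty)$.

**(c)** For arbitrary $v$, $\Gamma$ is smooth near every point $(x,t)$ with $x$ outside the closed convex hull of $\operatorname{supp}v$.

For $d=1$ and $v=1_{\{x\le0\}}$, the boundary $\nu=\mu$ satisfies the Brunet–Derrida relation [BBP, BPT]
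$$\int_0^\infty e^{r\nu_s-(1+r^2)s}\,ds=1\tag{2}$$
for all $r<1$. Whether this characterizes $\mu$ is posed as an open question in [BBP, §2]. (The different problem of recovering the first-passage density for a *given* boundary is treated in [CFH].)

**Theorem 4.** **(a)** If $\nu\in C[0,\infty)$, $\liminf_{s\to\infty}\nu_s/s>-\infty$, and (2) holds for all sufficiently negative $r$, then $\nu=\mu$.

**(b)** There is $\nu\in C^\infty[0,\infty)$, different from $\mu$, that satisfies (2) for every real $r$.

Existence in Theorem 1 is a routine extension of the penalization in [BBP]. The main contributions are Theorems 2–4. For general data, I do not claim that $\Gamma$ is a hypersurface before time $d/2$.

### 1.3 Notation and quoted tools

Put $w=1-u$ and $\mathcal H=\partial_t-\Delta-1$. Then $\mathcal Hz\le0$ means that $e^{-t}z$ is subcaloric. For $P=(x_0,t_0)$ let $Q_r(P)=B_r(x_0)\times(t_0-r^2,t_0)$, and let $Q_1=Q_1(0,0)$. The parabolic Hölder spaces are denoted by $H^{k+\alpha}$. Besides standard linear theory [LSU], we use four facts.

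**(T1) Subsolutions.** For continuous $z$, the viscosity and distributional meanings of $\mathcal Hz\le0$ agree. If $z$ is continuous and $\mathcal Hz\le0$ in $\{z>0\}$, then $\mathcal Hz_+\le0$. If $f\ge0$ is bounded and $\mathcal Hf\le0$ in $Q_r(P)$, $r\le1$, then $f\le C_d\,r^{-d-2}\int_{Q_r(P)}f$ a.e. in $Q_{3r/4}(P)$.

**(T2) Boundary Harnack inequalities.** Let $h_1,h_2>0$ be caloric in $\{x_1>\mu(x',t)\}$ near a boundary point, and vanish continuously on the graph. If $\mu$ is Lipschitz in $(x',t)$, then $h_2/h_1$ is Hölder continuous up to the graph [ACS]. If $\mu\in C^{1,\alpha}\cap H^{k+\alpha}$ with $k\ge1$, then $h_2/h_1\in H^{k+\alpha}$ up to the graph [BG, K]. The local estimates depend only on the norm of $\mu$, upper bounds for the $h_i$, and lower bounds for the $h_i$ away from the graph.

**(T3) Homogeneous solutions** [CPS, §6]. Let $w_0\ge0$ be a nonzero solution of $\Delta w_0-\partial_tw_0=1_{\{w_0>0\}}$ in $\{t<0\}$. Suppose that $D^2w_0$ and $\partial_tw_0$ are bounded and that $w_0(rx,r^2t)=r^2w_0(x,t)$ for all $r>0$. Then either $w_0=\frac12(x\cdot e)_+^2$ with $|e|=1$, or
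$$w_0=-bt+\tfrac12x\cdot Ax,\qquad b\ge0,\quad A\ge0,\quad b+\operatorname{tr}A=1.$$

**(T4) Caffarelli's monotonicity formula** [C1]. Let $h_\pm\ge0$ be bounded, continuous and subcaloric on $\mathbb R^d\times[-\tau,0]$, with $h_+h_-=0$ and $h_\pm(0,0)=0$. Put
$$J_\pm(r)=r^{-2}\int_{-r^2}^0\int|\nabla h_\pm|^2p_{-t}\,dx\,dt.$$
Then $J_+J_-$ is non-decreasing on $(0,\sqrt\tau)$.

## 2. Existence and uniqueness

### 2.1 Existence

Let $u_n$ be the bounded solution of $\partial_tu_n=\Delta u_n+u_n-u_n^{n+1}$ with datum $v$. By comparison, $0\le u_n\le u_{n+1}\le1$. The reaction term lies in $[0,1]$, so the interior $W^{2,1}_p$ estimates, $p<\infty$, are uniform in $n$ and $v$.

Hence $u_n\uparrow u$ and $\nabla u_n\to\nabla u$ locally uniformly. The limit lies in $W^{2,1}_{p,\rm loc}$, its gradient is bounded on $\{t\ge\delta\}$, and
$$p_t*v\le u\le\min\big(p_t*v+t,\ e^tp_t*v\big).\tag{3}$$
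In $\Omega$ we have $u_n^{n+1}\le u^{n+1}\to0$. So $u$ is a solution. Since $u_t$ and $D^2u$ vanish a.e. on $\Lambda$,
$$\mathcal Hw=-1_\Omega\quad\text{a.e.}\tag{4}$$

### 2.2 Uniqueness

We need a removability statement of Radó type (compare [JL]).

**Lemma 5.** Every solution satisfies $\mathcal Hu\le0$ in $\mathbb R^d\times(0,\infty)$.

*Proof.* We check the viscosity inequality at a point of $\Lambda$, which we move to the origin. Suppose that a smooth $\varphi$ touches $w$ from below there, with $\varphi_t-\Delta\varphi<-1$. Then $\nabla\varphi(0)=0$. Put
$$q=bt+\tfrac12x\cdot Ax,\qquad b=\varphi_t(0)+\eta,\qquad A=D^2\varphi(0)-2\eta I,$$
with $\eta>0$ so small that $b-\operatorname{tr}A<-1$. For small $r$ we have $w>q$ on $\overline{Q_r(0)}\setminus\{0\}$.

If $b\le0$, let $q_\varepsilon=q+\varepsilon$. If $b>0$, then $A$ has a unit eigenvector $e$ with positive eigenvalue, and we let $q_\varepsilon=q+\varepsilon+\varepsilon|x\cdot e|$.

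For small $\varepsilon>0$, we have $w>q_\varepsilon$ on the parabolic boundary of $Q_r(0)$, while $w(0)<q_\varepsilon(0)$. So there is a first contact point $(\bar x,\bar t)\in Q_r(0)$. Since $w$ is differentiable in $x$, contact cannot occur on the kink $\{x\cdot e=0\}$. Thus $q_\varepsilon$ is smooth near the contact point, and $\nabla w=\nabla q_\varepsilon$ at it.

If $w(\bar x,\bar t)>0$, then $-1\le w_t-\Delta w\le b-\operatorname{tr}A<-1$ at that point, which is absurd. Otherwise $q_\varepsilon=0$ and $\nabla q_\varepsilon=0$ there. For $b\le0$ this gives $A\bar x=0$, so $q_\varepsilon=b\bar t+\varepsilon>0$. For $b>0$ we have $|e\cdot\nabla q_\varepsilon|\ge\varepsilon$. Both are contradictions. ∎

Let $u,\tilde u$ be solutions. On $\{u>\tilde u\}$ we have $\tilde u<1$, and so $\mathcal H\tilde u=0$. Lemma 5 and (T1) give
$$\mathcal H(u-\tilde u)_+\le0.\tag{5}$$
Therefore $(u-\tilde u)_+(t)\le e^{t-s}p_{t-s}*(u-\tilde u)_+(s)$. Letting $s\downarrow0$ proves (1) and uniqueness.

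Apply (5) to time translates of $u$. Apply the same reasoning to $u(x+sf,t)+u(x-sf,t)-2u(x,t)$, which is positive only in $\Omega$. Passing to the limit in the difference quotients, we obtain
$$\mathcal H|u_t|\le0,\qquad \mathcal H(\partial_{ff}u)_+\le0\quad(|f|=1).\tag{6}$$

**Lemma 6.** If $v^j\to v$ weak-$*$ in $L^\infty$, then $u^j\to u$ and $\nabla u^j\to\nabla u$ locally uniformly, and $1_{\Omega^j}\to1_\Omega$ in $L^1_{\rm loc}$.

*Proof.* The uniform estimates give subsequential limits. Each limit satisfies conditions 1 and 2 of the definition, and also (3). So it equals $u$. By (4), $1_{\Omega^j}\to1_\Omega$ weakly. Indicators that converge weakly to an indicator converge in $L^1_{\rm loc}$. ∎

### 2.3 Finitely many intervals

Let $d=1$ and $v(\pm\infty)\in\{0,1\}$. By (3), $u$ has the same limits, locally uniformly in $t$. Fix $0<s<t_0$. For $k\in[\frac12,1)$ put $z_k=u-ke^{t-t_0}$ on $\{t\le t_0\}$. On $\Lambda$ we have $z_k\ge1-k$.

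Take a smooth non-decreasing $\chi$ that is the identity below $(1-k)/3$ and constant above $2(1-k)/3$. Then $Z=\chi(z_k)$ is smooth, has the same zeros as $z_k$, and solves $Z_t=Z_{xx}+cZ$ for a smooth $c$. For $t\in[s/2,t_0]$ its zeros lie in a fixed bounded interval. By Sturm's theorem [A1], their number is non-increasing in time.

The zeros of $z_k(\cdot,s)$ lie in the compact set $\{\frac12e^{s-t_0}\le u(\cdot,s)\le e^{s-t_0}\}$. This set is covered by finitely many compact intervals in $\{u(\cdot,s)<1\}$. On each of them $u(\cdot,s)$ is analytic, and it is non-constant because it tends to $0$ or $1$ at the ends of each component of $\{u(\cdot,s)<1\}$. By Rolle's theorem, the number of zeros is bounded independently of $k$.

Each component of $\{u(\cdot,t_0)<1\}$ other than $\mathbb R$ contains a zero of $z_k(\cdot,t_0)$ once $k$ is close to $1$. So there are finitely many components.

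## 3. Differential Harnack inequalities

We use the method of Li–Yau [LY] and Hamilton [H]. For smooth Fisher–KPP equations, see [CLPW, L, GWZ]. Here we need an estimate that survives the singular limit $n\to\infty$ with the sharp constant.

### 3.1 Proof of Theorem 2(a)

By Lemma 6 we may replace $v$ by $\frac1j+(1-\frac1j)p_{1/j}*v$. Then $\phi=\log u_n$ has bounded derivatives of all orders on bounded time intervals. With $\sigma=e^{n\phi}$,
$$\phi_t=\Delta\phi+|\nabla\phi|^2+1-\sigma .$$
Fix orthonormal coordinates and $1\le k\le d$. Put
$$L=\partial_t-\Delta-2\nabla\phi\cdot\nabla,\qquad \Delta_k=\sum_{i\le k}\partial_{ii},\qquad N=\sigma-\Delta_k\phi .$$
Differentiation gives
$$L\sigma=n\sigma(1-\sigma)-(n+n^2)\sigma|\nabla\phi|^2,$$
$$L\Delta_k\phi=2\sum_{i\le k}|\nabla\phi_i|^2-n\sigma\Delta_k\phi-n^2\sigma\sum_{i\le k}\phi_i^2 .$$
On subtracting, the terms of order $n^2$ have the favourable sign. By Cauchy–Schwarz,
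$$LN\le-\tfrac2k(N-\sigma)^2+n\sigma(1-N).$$
For $n>4$, wherever $N\ge n/(n-4)$, this yields
$$LN\le-\tfrac2kN^2+\sigma\big(4N-n(N-1)\big)\le-\tfrac2kN^2 .$$
Let $m(t)=\max\big(\frac n{n-4},\frac k{2t}\big)$. Then $m'\ge-\frac2km^2$, so $L(N-m)\le0$ wherever $N>m$. Also $N<m$ for small $t$. The maximum principle gives $N\le m$.

For $k=1$ this gives $-\phi_{11}\le m$, in an arbitrary direction. For $k=d$ we have $N=1-\phi_t+|\nabla\phi|^2$. Let $n\to\infty$ and then $j\to\infty$, in the sense of distributions, using $u\ge p_t*v>0$. ∎

From now on $\phi=\log u$. In $\Omega$, the function $N=-\Delta_k\phi$ satisfies $LN\le-\frac2kN^2$, and $N\le1$ for $t\ge k/2$. It cannot equal $1$ at a time $t>k/2$, because $LN\ge0$ at an interior maximum. Taking $k=d$ and $k=1$ gives
$$u_t>0\ \text{ in }\Omega\cap\{t>d/2\},\qquad u+\partial_{ff}u>0\ \text{ in }\Omega\cap\{t>1/2\}\quad(|f|=1).\tag{7}$$

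### 3.2 End of the proof of Theorem 1

On $\{t\ge\delta\}$, part (a) gives $u_t\ge-C$ and $D^2u\ge-CI$. Since $0\le u\le1$, the first inequality bounds the integral of $|u_t|$ over cylinders of a fixed size. By (6) and (T1), $u_t$ is bounded on $\{t\ge2\delta\}$. Then $\Delta u\le u_t$ bounds $D^2u$ from above. All these bounds are independent of $v$. ∎

### 3.3 Proof of Theorem 2(b)

By Lemma 6 we may assume $\inf v>0$. Fix $t_1\ge3d/2$ and a unit vector $e$. Put $\varepsilon=\frac12(t_1/d-\frac12)^{-1/3}\le\frac12$. Let $c(t)$ be affine, with $c(d/2)=0$ and $c(t_1)=2-4\varepsilon$. Then $0\le c'\le16\varepsilon^3/d$.

In $\Omega\cap\{d/2\le t\le t_1\}$ set $\beta=|\nabla\phi|$ and
$$Y=\phi_t-\varepsilon\beta^2-c(t)\,\partial_e\phi .$$
By (a), $Y_-1_\Omega$ vanishes at $t=d/2$. It is bounded, and it is continuous because $\phi_t\ge0$ and $\nabla\phi=0$ on $\Lambda$. Where $Y<0$,
$$-\Delta\phi=1+\beta^2-\phi_t\ge1+(1-\varepsilon)\beta^2-(2-4\varepsilon)\beta=(1-2\varepsilon)(1-\beta)^2+\varepsilon(2+\beta^2).$$
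Since $(2+\beta^2)^2\ge8\beta$, at such points
$$LY=2\varepsilon|D^2\phi|^2-c'\partial_e\phi\ge\frac{2\varepsilon^3}d(2+\beta^2)^2-c'\beta\ge0 .$$
The drift of $L$ is bounded, so the maximum principle gives $Y\ge0$. Evaluating at $t_1$ and optimizing over $e$ proves (b). ∎

## 4. A domination lemma

Let $O\subset\{t>0\}$ be open. Call $z$ *admissible* in $O$ if it is continuous on $\Omega\cap O$, satisfies $\mathcal Hz\le0$ there, and has $\limsup z\le0$ at every point of $\Gamma\cap O$. The next lemma is an integral form of Caffarelli's barrier argument [C2].

**Lemma 7.** There are $\kappa,\varepsilon_0>0$, depending only on $d$, with the following property. Let $z$ be admissible in $O$, let $r\le1$, and let $\overline{Q_r(P)}\subset O$.

(i) If $P\in\Omega$ and $z+w\le\kappa r^2$ in $\Omega\cap Q_r(P)$, then $(z+w)(P)\le0$.

(ii) If $\int_{\Omega\cap Q_r(P)}(z+w)_+\le\varepsilon_0r^{d+4}$, then $z+w\le0$ in $\Omega\cap Q_{r/2}(P)$.

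*Proof.* (i) Take $\kappa=1/(2d+3)$ and $F=z+w-\kappa(|x-x_0|^2+t_0-t)$. In $\Omega\cap Q_r(P)$,
$$\mathcal HF\le-1+\kappa(1+2d+2r^2)\le0.$$
So $F_+1_\Omega$ is a continuous subsolution that vanishes on the parabolic boundary of $Q_r(P)$. Hence it vanishes at $P$.

(ii) The function $(z+w)_+1_\Omega$ is a continuous subsolution. By (T1), it is at most $\kappa(r/4)^2$ in $Q_{3r/4}(P)$ if $\varepsilon_0$ is small. Apply (i) with radius $r/4$ at each point of $\Omega\cap Q_{r/2}(P)$. ∎

Taking $z=0$ in (i) gives the non-degeneracy estimate
$$\sup_{Q_r(P)}w\ge\kappa r^2\qquad(P\in\Omega\cup\Gamma,\ r\le1,\ r^2<t_0).\tag{8}$$

**Lemma 8 (domination).** Let $h$ be continuous and positive in $\Omega\cap O$, with $\mathcal Hh\ge0$ there. Then each point of $O$ has a neighbourhood in which $|\nabla_{x,t}w|\le Ch$ on $\Omega$, for some $C$.

*Proof.* Choose $Q_r(P)$, with $r\le1$ and closure in $O$, so that $Q_{r/2}(P)$ contains the given point. Let $M-1$ be a space-time Lipschitz constant of $w$ near $\overline{Q_r(P)}$. By dominated convergence there is $C$ with
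$$\int_{\Omega\cap Q_r(P)}(M-Ch)_+<\varepsilon_0r^{d+4}.\tag{9}$$
For a unit vector $\xi\in\mathbb R^{d+1}$ and small $s>0$, the function
$$z(X)=\frac{w(X)-w(X-s\xi)}s-Ch(X)$$
is admissible near $\overline{Q_r(P)}$, by (4) and $w\ge0$. Also $z+w\le M-Ch$. Apply Lemma 7(ii) and let $s\downarrow0$. ∎

**Proposition 9.** Let $P\in\Gamma$, and suppose that $\partial_1w>0$ in $\Omega$ near $P$. Then near $P$ we have $\Omega=\{x_1>\mu(x',t)\}$ with $\mu\in C^\infty$, and $w|_\Omega$ is smooth up to $\Gamma$.

*Proof.* Lemma 8 gives $|\nabla_{x,t}w|\le C\partial_1w$ a.e. near $P$. So $w$ is non-decreasing along an open cone of space-time directions around $e_1$. Hence $\Omega$ is locally $\{x_1>\mu\}$, with $\mu$ a $C$-Lipschitz function.

For $i\in\{2,\dots,d,t\}$, the functions $e^{-t}\partial_1w$ and $e^{-t}(2C\partial_1w+\partial_iw)$ are positive and caloric in $\Omega$ near $P$. They vanish continuously on $\Gamma$. By (T2), $\partial_iw/\partial_1w$ is Hölder continuous up to $\Gamma$. Passing to the limit from the level sets $\{w=\varepsilon\}$ gives
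$$\partial_i\mu=-\frac{\partial_iw}{\partial_1w}\Big|_\Gamma ,$$
so $\mu\in C^{1,\alpha}$. By this identity and (T2), $\mu\in H^{k+\alpha}$ implies $\mu\in H^{k+1+\alpha}$. Thus $\mu$ is smooth, and Schauder theory applies to $w$. ∎

These estimates depend only on the size of the neighbourhood, $C$, the bounds of Theorem 1, and lower bounds for $\partial_1w$ away from $\Gamma$.

## 5. The free boundary after time $d/2$

### 5.1 Proof of Theorem 2(c)

**Step 1: a Lipschitz graph.** The Fisher–KPP solution $u_1\le u$ of §2.1 tends to $1$ locally uniformly as $t\to\infty$ [AW]. By (8), every compact set lies in $\Lambda_t$ for large $t$. So $T$ is finite. Since $u_t\ge0$, for $t\ge d/2$ we have $u(x,t)<1$ exactly when $t<T(x)$. In particular the graph of $T|_G$ lies in $\Gamma$.

Fix $P=(x_0,t_0)\in\Gamma$ with $t_0>d/2$. By (7) and Lemma 8 with $h=u_t$,
$$|\nabla u|\le C_0u_t\quad\text{a.e. near }P.\tag{10}$$
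Hence $\Omega$ is locally the subgraph of a Lipschitz function of $x$, which must be $T$. So $\Gamma\cap\{t>d/2\}$ is the graph of $T|_G$.

We shall prove that one of the following holds at $P$.

- **(R)** For some unit vector $e$, $\partial_ew>0$ in $\Omega$ near $P$.
- **(S)** For each $\eta>0$, $|\nabla u|\le\eta u_t$ on $\Omega$ in some neighbourhood of $P$.

This suffices. In case (R), Proposition 9 shows that $\Gamma$ is a smooth graph in the direction $e$. It is also a Lipschitz graph in the direction $t$, so $T$ is smooth near $x_0$ and $\partial_eT\neq0$. In case (S), the Lipschitz constant of $T$ on $B_r(x_0)$ tends to $0$ with $r$. Thus $T$ is differentiable everywhere in $G$, its gradient vanishes at points of type (S), and its gradient is continuous at points of both types.

**Step 2: blow-up.** Let $w_r(x,t)=r^{-2}w(x_0+rx,t_0+r^2t)$. By Theorem 1, along some sequence $r_j\downarrow0$ we have $w_{r_j}\to w_0$ locally uniformly, together with spatial gradients. The convergence is smooth in $\{w_0>0\}$. The limit has bounded $D^2w_0$ and $\partial_tw_0$, solves $\Delta w_0-\partial_tw_0=1_{\{w_0>0\}}$, and is not identically zero in $\{t<0\}$ by (8).

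Homogeneity follows from Weiss's argument [W]. The function $V(y,s)=w_{e^{-s/2}}(y,-1)$ satisfies
$$V_s=\Delta V-\tfrac y2\cdot\nabla V+V-1_{\{V>0\}}+e^{-s}V,\qquad V+|\nabla V|^2+|V_s|\le C(1+|y|^2).$$
The energy $\int(\frac12|\nabla V|^2+V-\frac12V^2)p_1\,dy$ is bounded, and its derivative is $-\int V_s^2p_1\,dy+O(e^{-s})$. Hence $\int^\infty\!\!\int V_s^2p_1\,dy\,ds<\infty$. So $w_0$ is homogeneous in $\{t<0\}$, and (T3) applies.

We will use the following consequence of Lemma 7.

> $(*)$ Let $z_j$ be admissible in a fixed neighbourhood of $P$. Suppose that the functions $r_j^{-2}\big[(z_j+w)_+1_\Omega\big](x_0+r_jx,t_0+r_j^2t)$ are uniformly bounded on $B_1\times(-1,1)$ and tend to $0$ a.e. in $Q_1$. Then for each large $j$, $z_j+w\le0$ in $\Omega$ near $P$.

To see this, apply Lemma 7(ii) on $Q_{r_j}(x_0,t_0+\delta r_j^2)$ with a small fixed $\delta\in(0,\frac14)$.

The division into cases below follows [EKM]. They exclude the last case by analysing second blow-ups; we use (7) and (T4) instead.

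**Step 3: $w_0=\frac12(x\cdot e)_+^2$.** Take $z_j=-r_j\partial_ew$. Since $w_0-\partial_ew_0\le0$ in $Q_1$, statement $(*)$ gives $r_j\partial_ew\ge w$ near $P$. So (R) holds.

**Step 4: $w_0=-bt+\frac12x\cdot Ax$, with $b>0$ or $\operatorname{rank}A\ge2$.** Put $\Theta_j=-r_j^{-1}\partial_tw_{r_j}$. We claim that $\Theta_j\to+\infty$ a.e. in $\{t<0\}$. This is clear if $b>0$.

Let $b=0$, $x\notin\ker A$, $t<0$ and $s>0$. Let $D\ni x$ be open, with compact closure in $\mathbb R^d\setminus\ker A$. For large $j$, $\Theta_j$ is positive and supercaloric on $\overline D\times[t-s,t]$, and $\Theta_j\ge|\nabla w_{r_j}|/C_0$ there by (10). If $X$ is Brownian motion with generator $\Delta$, it follows that
$$\liminf_j\Theta_j(x,t)\ge C_0^{-1}\,\mathbb E_x\big[\,|AX_s|\,;\ X_{[0,s]}\subset D\big].$$
Almost surely $X$ avoids $\ker A$, which has codimension at least $2$. Let $D$ exhaust the complement of $\ker A$, and then let $s\to\infty$. This proves the claim.

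Now $z_j=r_j(|\nabla w|-\eta u_t)$ is admissible, and it rescales to $|\nabla w_{r_j}|-\eta\Theta_j$. So $(*)$ gives (S).

**Step 5: $w_0=\frac12(x\cdot e)^2$ is impossible.** In this case $D^2w_{r_j}\to e\otimes e$ boundedly and a.e. in $\{t<0\}$. Apply (T4), centred at $P$, to the subcaloric functions $e^{t_0-t}(\partial_ew)_\pm$. Here
$$J_\pm(r)=\int_{-1}^0\!\int e^{-2r^2t}\,|\nabla(\partial_ew_r)_\pm|^2\,p_{-t}\,dx\,dt,$$
so $J_\pm(r_j)\to\frac12$. Hence $J_+J_-\ge\frac14$ for all small $r$, and therefore
$$1\le J_+(r)+J_-(r)\le e^{2r^2}\int_{-1}^0\!\int|D^2w_r\,e|^2\,p_{-t}\,dx\,dt.\tag{11}$$

We now bound the Hessian. The function $h=\min_{|f|=1}(u+\partial_{ff}u)$ is a continuous minimum of solutions of $\mathcal Hz=0$ in $\Omega$, so $\mathcal Hh\ge0$. It is positive in $\Omega$ near $P$ by (7). Lemma 8 gives $h\ge c|\nabla w|$ for some $c>0$. Thus
$$D^2w\le(1-c|\nabla w|)I\quad\text{a.e. near }P.$$
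On the other hand, $(\partial_{ff}w)_-$ is a subsolution by (6), and its mean over $Q_{r_j}(P)$ tends to $0$ uniformly in $f$. By (T1), $D^2w\ge-\frac12I$ a.e. in some $Q_\delta(P)$. After shrinking $\delta$, the two bounds give
$$|D^2w\,e|^2\le1-c|\nabla w|\quad\text{a.e. in }Q_\delta(P).$$
Outside $B_\delta(x_0)$ the Hessian is bounded. So (11) yields, for some $c'>0$,
$$1\le e^{2r^2}\Big(1-cr\int_{Q_1}|\nabla w_r|\,p_{-t}\,dx\,dt+O(e^{-c'/r^2})\Big).$$
Along $r=r_j$ the integral tends to $\int_{Q_1}|x\cdot e|\,p_{-t}>0$. The right side is then less than $1$ for large $j$, a contradiction. ∎

### 5.2 Proof of Theorem 2(d)

Take $v=\varepsilon p_s$ with $\varepsilon$ small. By (3), $u<1$ for $t\le d/2$, so $u=\varepsilon e^tp_{t+s}$ there. Then $u_t(0,t)<0$ for $t<d/2-s$, and $s>0$ is arbitrary.

Now take $v=1_{B_{d/3}}$. From (3) and $|B_1|\le(2\pi e/d)^{d/2}$ we get $u(\cdot,d/2)\le(e/3)^d<1$.

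Near $x=0$ we have $w\le1-p_t*v=o(t)$ as $t\downarrow0$. By (8) with $r^2=t/2$, $0\in\Lambda_t$ for small $t$. This settles the case $d\le36$.

For $d>36$, put $\tau=d/36$ and suppose that $\Lambda_t=\emptyset$ for all $t\in[\tau-1,\tau]$. The linear equation on that interval, (3), and Markov's inequality give
$$u(0,\tau)\ge e\,(p_\tau*v)(0)\ge e\Big(1-\frac{2d\tau}{(d/3)^2}\Big)=\frac e2>1,$$
a contradiction. ∎

## 6. Proof of Theorem 3

**(a)** By (1), $\partial_1w\ge0$. By (3), $w\to1$ as $x_1\to+\infty$ and $w\to0$ as $x_1\to-\infty$, locally uniformly in $(x',t)$. By (8), $w=0$ for very negative $x_1$. So $\Omega=\{x_1>\mu(x',t)\}$ with $\mu$ finite.

If $\partial_1w$ vanished at a point of $\Omega$, the strong maximum principle would make it vanish on the half-line $\{x_1>\mu(x',t)\}$ through that point. But $w$ goes from $0$ to $1$ along this half-line. So $\partial_1w>0$ in $\Omega$, and Proposition 9 applies at every point of $\Gamma$.

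**(c)** We may assume that $v$ is not a.e. zero, that $v=0$ on $\{x_1>0\}$, and that the given point has $x_1>0$. For $\ell>0$, let $\tilde u$ be the reflection of $u$ in $\{x_1=\ell\}$. The subsolution $(u-\tilde u)_+$ vanishes on this plane, and vanishes initially on $\{x_1>\ell\}$. So it vanishes on $\{x_1>\ell\}$ at all times.

Hence $\partial_1w\ge0$ in $\{x_1>0\}$. Since $u>0$ and $u\to0$ as $x_1\to\infty$, the inequality is strict in $\Omega$, as in (a). Apply Proposition 9.

**(b) Uniform estimates.** Let $I\subset(0,\infty)$ be a compact interval. The argument in (a) now shows that $\mu$ is bounded on $\mathbb R^{d-1}\times I$. We claim that every derivative of $\mu$, and of $w|_\Omega$, is bounded for $t\in I$.

Take any sequence $P_j\in\Gamma$ with times in a compact subset of $(0,\infty)$. Translate in $x'$ so that the $P_j$ stay bounded. Along a subsequence, $P_j\to P$ and the translated data converge weak-$*$ to a datum that satisfies the same hypotheses.

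By Lemma 6, the integral in (9) with $h=\partial_1w^j$ converges to the corresponding integral for the limit solution. So one constant $C$ works in a fixed neighbourhood of $P$ for all large $j$. There the graphs $\mu^j$ are uniformly Lipschitz. By Lemma 6 they converge uniformly to the limit graph, and $\partial_1w^j$ is bounded below in $\Omega^j$ at any fixed distance from them.

The estimates of Proposition 9 are therefore uniform along the subsequence. Since the sequence was arbitrary, this and interior estimates prove the claim.

**Flattening the boundary.** Put $R(y,x',t)=\partial_1w(y+\mu(x',t),x',t)$ for $y\ge0$, and $a=1+|\nabla'\mu|^2$.

On $\Gamma$ we have $w=w_t=0$ and $\nabla w=0$. So the limit of $D^2w$ from $\Omega$ is $\mathbf n\otimes \mathbf n$, where $\mathbf n=(1,-\nabla'\mu)/\sqrt a$. Consequently
$$\mathcal LR:=R_t-\mu_tR_y-\Delta_\mu R-R=0\ \ (y>0),\qquad R=0,\quad aR_y=1\ \ (y=0),$$
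where
$$\Delta_\mu=(1+|\nabla'\mu|^2)\partial_{yy}+\Delta'-2\nabla'\mu\cdot\nabla'\partial_y-(\Delta'\mu)\partial_y.$$

**Analyticity.** We use Angenent's parameter trick [A2]. Move the time origin to an arbitrary positive time, and work on $0\le t\le1$. Define the Banach spaces
$$\mathcal X=\{(S,m)\in H^{2+\alpha}\times H^{2+\alpha}:\ S|_{t=0}=0,\ m|_{t=0}=0,\ S|_{y=0}=0\},$$
$$\mathcal Y=\{(f,g)\in H^\alpha\times H^{1+\alpha}:\ g|_{t=0}=0\}.$$
Here $S,f$ are functions of $(y,x',t)$, while $m,g$ are functions of $(x',t)$.

For $\lambda\in\mathbb R$, $\xi\in\mathbb R^{d-1}$ and $(S,m)\in\mathcal X$, write $\tilde R=R+S$, $\tilde\mu=\mu+m$ and $D_\xi=\partial_t-\xi\cdot\nabla'$. Set
$$\Phi(\lambda,\xi,S,m)=\Big(D_\xi\tilde R-(D_\xi\tilde\mu)\tilde R_y-\lambda(\Delta_{\tilde\mu}\tilde R+\tilde R),\ \ (1+|\nabla'\tilde\mu|^2)\tilde R_y|_{y=0}-1\Big).$$
This is a continuous polynomial map into $\mathcal Y$, and $\Phi(1,0,0,0)=0$.

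Put $Z=S-mR_y$, so that $m=-aZ|_{y=0}$. The map $(S,m)\mapsto Z$ is an isomorphism from $\mathcal X$ onto $\{Z\in H^{2+\alpha}:Z|_{t=0}=0\}$. Using $\mathcal LR_y=0$, the derivative of $\Phi$ in $(S,m)$ at $(1,0,0,0)$ is
$$Z\mapsto\Big(\mathcal LZ,\ \ \big(aZ_y-2\nabla'\mu\cdot\nabla'Z+cZ\big)\big|_{y=0}\Big),\qquad c=-a^2R_{yy}-\tfrac2a\nabla'\mu\cdot\nabla'a .$$
This is a uniformly parabolic problem on a half-space with a uniformly oblique boundary condition. Its coefficients have bounded derivatives of all orders. With zero initial value, it has a unique solution in $H^{2+\alpha}$ for each $(f,g)\in\mathcal Y$ [LSU, Theorem IV.5.3]. So the derivative is an isomorphism.

By the analytic implicit function theorem, the zeros of $\Phi$ near $(1,0,0,0)$ form the graph of an analytic map $(\lambda,\xi)\mapsto(S,m)$. On the other hand,
$$\tilde R=R(y,x'+t\xi,\lambda t),\qquad\tilde\mu=\mu(x'+t\xi,\lambda t)$$
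define zeros of $\Phi$. By the uniform estimates, these zeros depend continuously on $(\lambda,\xi)$ in $\mathcal X$. They therefore coincide with the analytic family near $(1,0)$.

So $(\lambda,\xi)\mapsto\mu(x'+t\xi,\lambda t)$ is analytic near $(1,0)$ for each $x'$ and each $t\in(0,1]$. Hence $\mu$ is real analytic. ∎

## 7. Proof of Theorem 4

Here $d=1$. For continuous $\nu$ define
$$q(x,t)=p_t(x)-\int_0^te^{-s}p_{t-s}(x-\nu_s)\,ds .$$
This function is continuous for $t>0$ and caloric off the graph of $\nu$. It satisfies $q\ge-\sqrt{t/\pi}$ and $\int q\,dx=e^{-t}$.

**(a)** Choose $K>0$ with $\nu_s\ge-K(1+s)$ for all $s$. For $\lambda>0$, let $r$ be the negative root of $r^2+Kr=\lambda$. For $z>0$,
$$\int_0^\infty e^{-\lambda\tau}p_\tau(z+K\tau)\,d\tau=\frac{e^{rz}}{\sqrt{K^2+4\lambda}} .$$
Let $a>K$. Using this formula with $z=a$ and with $z=a+Ks+\nu_s$, we get
$$\int_0^\infty e^{-\lambda t}q(-a-Kt,t)\,dt=\frac{e^{ra}}{\sqrt{K^2+4\lambda}}\Big(1-\int_0^\infty e^{r\nu_s-(1+r^2)s}ds\Big).$$
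By (2), this vanishes for all large $\lambda$. Uniqueness of Laplace transforms gives $q=0$ for $x<-K(1+t)$. Spatial analyticity of caloric functions extends this to all $x\le\nu_t$.

Hence $q_-$ is subcaloric. It is bounded by $\sqrt{t/\pi}$, so it is zero. It follows that $\tilde u=e^t\int_x^\infty q(y,t)\,dy$ takes values in $[0,1]$ and is a solution with datum $1_{\{x\le0\}}$.

Since $q(\cdot,t)$ is analytic and not identically zero on $(\nu_t,\infty)$, we have $\tilde u<1$ exactly when $x>\nu_t$. Theorem 1 gives $\nu=\mu$.

**(b)** Put
$$E(r,t):=e^{-r^2t}\int e^{rx}q(x,t)\,dx=1-\int_0^te^{r\nu_s-(1+r^2)s}\,ds,\qquad t_n=n+\tfrac14 .$$
We construct a smooth $\nu$, vanishing near each $t_n$, such that
$$q(\cdot,t_n)>0,\qquad E(r,t_{n+1})\le\tfrac34E(r,t_n)\quad(|r|\le n).\tag{12}$$
Then $E(r,t_n)\downarrow0$ for every real $r$, which is (2). Also $\nu\ne\mu$, because $\mu_t\to\infty$ by Step 1 of §5.1.

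Set $\nu=0$ on $[0,\frac14]$. Since $p_\tau\le\sqrt{t/\tau}\,p_t$ for $\tau\le t$, we have $q(\cdot,\frac14)\ge\frac12p_{1/4}>0$.

Suppose that $\nu$ is defined up to $t_n$. Then $\rho=e^{t_n}q(\cdot,t_n)$ is a positive probability density with Gaussian tails. If we continue by $\nu_{t_n+s}=\gamma_s$ for $0\le s\le1$, then
$$e^{t_n}q(x,t_{n+1})=p_1*\rho(x)-\int_0^1e^{-s}p_{1-s}(x-\gamma_s)\,ds .\tag{13}$$
Let $\sigma_s$ be the density $p_s*\rho$ conditioned on $[-K,K]$. Choose $K$ so large that, for $s\in[0,1]$ and $|r|\le n$,
$$\sigma_s\le\tfrac54\,p_s*\rho,\qquad\int e^{ry}\sigma_s(y)\,dy\ge\tfrac12e^{r^2s}\int e^{ry}\rho(y)\,dy .$$

There are $\gamma^m\in C_c^\infty(0,1)$ with values in $[-K,K]$ such that, for every continuous $f$,
$$\int_0^1f(s,\gamma^m_s)\,ds\to\int_0^1\!\!\int f(s,y)\sigma_s(y)\,dy\,ds .$$
To obtain them, evaluate the quantile function of $\sigma_s$ at the fractional part of $ms$, and approximate the result in $L^1$, within $1/m$, by a function of the required class.

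With $\gamma=\gamma^m$, the integral in (13) converges locally uniformly in $x$, because the times $s>1-\delta$ contribute at most $\sqrt\delta$. Its limit is
$$\int_0^1e^{-s}p_{1-s}*\sigma_s\,ds\le\tfrac54(1-e^{-1})\,p_1*\rho<p_1*\rho .$$
For large $|x|$, uniformly in $m$, the integral is at most $p_1(|x|-K)$. On the other hand $p_1*\rho(x)\ge c\,p_1(|x|-K-1)$ for large $|x|$, because $\rho>0$, and this is eventually larger. So $q(\cdot,t_{n+1})>0$ for all large $m$.

Finally,
$$E(r,t_n)-E(r,t_{n+1})=e^{-(1+r^2)t_n}\int_0^1e^{r\gamma^m_s-(1+r^2)s}\,ds$$
converges, uniformly for $|r|\le n$, to a limit that is at least $\frac12(1-e^{-1})E(r,t_n)$. Since $\frac12(1-e^{-1})>\frac14$, a large $m$ gives (12). ∎

## References

[A1] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[A2] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh A* 115 (1990).

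[ACS] I. Athanasopoulos, L. Caffarelli, S. Salsa, Caloric functions in Lipschitz domains and the regularity of solutions to phase transition problems, *Ann. of Math.* 143 (1996).

[AW] D. Aronson, H. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[BBNP] J. Berestycki, É. Brunet, J. Nolen, S. Penington, A free boundary problem arising from branching Brownian motion with selection, arXiv:2005.09384.

[BBP] J. Berestycki, É. Brunet, S. Penington, Global existence for a free boundary problem of Fisher–KPP type, *Nonlinearity* 32 (2019); arXiv:1805.03702.

[BG] A. Banerjee, N. Garofalo, A parabolic analogue of the higher-order comparison theorem of De Silva and Savin, *J. Differential Equations* 260 (2016); arXiv:1503.06340.

[BPT] J. Berestycki, S. Penington, O. Tough, Convergence and front position for an FKPP-type free boundary problem, arXiv:2511.23457.

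[C1] L. Caffarelli, A monotonicity formula for heat functions in disjoint domains, in *Boundary Value Problems for Partial Differential Equations and Applications*, Masson, 1993.

[C2] L. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998).

[CCS] X. Chen, J. Chadam, D. Saunders, Higher-order regularity of the free boundary in the inverse first-passage problem, *SIAM J. Math. Anal.* 54 (2022); arXiv:2112.10918.

[CFH] S. Christensen, S. Fischer, O. Hallmann, Uniqueness of first passage time distributions via Fredholm integral equations, arXiv:2303.05450.

[CLPW] X. Cao, B. Liu, I. Pendleton, A. Ward, Differential Harnack estimates for Fisher's equation, arXiv:1510.07606.

[CPS] L. Caffarelli, A. Petrosyan, H. Shahgholian, Regularity of a free boundary in parabolic potential theory, *J. Amer. Math. Soc.* 17 (2004).

[EKM] M. Engelstein, I. Kim, S. Munoz, Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions, arXiv:2512.10136.

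[GWZ] H. Guo, K. Wang, M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896.

[H] R. Hamilton, A matrix Harnack estimate for the heat equation, *Comm. Anal. Geom.* 1 (1993).

[JL] P. Juutinen, P. Lindqvist, Removability of a level set for solutions of quasilinear equations, *Comm. Partial Differential Equations* 30 (2005).

[K] T. Kukuljan, Higher order parabolic boundary Harnack inequality in $C^1$ and $C^{k,\alpha}$ domains, arXiv:2104.14955.

[L] Z. Lu, Differential Harnack inequalities for Fisher–KPP type equations on Riemannian manifolds, arXiv:2404.06755.

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[LY] P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).

[W] G. Weiss, Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems, *SIAM J. Math. Anal.* 30 (1999).
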